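\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ct}{\mathbb{C}^\times}
\newcommand{\CH}{\mathbb{CH}}
\newcommand{\RH}{\mathbb{RH}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\caW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Components of the space of minimal surfaces]{A short proof of McIntosh's classification of the components of the space of equivariant minimal surfaces in $\CH^2$.}
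\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McIntosh proved that the Toledo invariant and the Euler number of the normal bundle classify the connected components of
the moduli space of equivariant minimal immersions into $\CH^2$. This article gives a direct proof. Both numbers are
locally constant because the immersion varies continuously, and their level sets are connected by a count of parameters
for extensions of line bundles. The argument needs neither the smoothness of the moduli space, nor the limits of the
$\Ct$-action, nor Morse theory. Separately, we shorten the proof of McIntosh's smoothness theorem, treating $\CH^n$ and
$\RH^n$ together.
\end{abstract}

\maketitle

\section{Introduction.}

Fix a closed oriented surface $\Sigma$ of genus $g\geq 2$. Let $N$ be $\CH^n$ or $\RH^n$, with $n\geq 2$, and let $G$ be
$PU(n,1)$ or $SO_0(n,1)$ accordingly. An equivariant minimal surface is a triple $(f,c,\rho)$ in which $c$ is a Fuchsian
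action of $\pi_1\Sigma$ on the Poincar\'e disc $\caD$, $\rho:\pi_1\Sigma\to G$ is irreducible, and $f:\caD\to N$ is a
conformal harmonic immersion with $f\circ c(\delta)=\rho(\delta)\circ f$ for all $\delta\in\pi_1\Sigma$. Since $c$ and
$\rho$ determine $f$ \cite{Cor}, the set $\caM(\Sigma,N)$ of such triples up to conjugacy is a subspace of
$\caT_g\times\caR(\pi_1\Sigma,G)$, the product of Teichm\"uller space and the character variety.

Loftin and McIntosh introduced this topology in \cite{LofM18}, where they described the cases $\RH^3$ and $\RH^4$. In
\cite{LofM19} they used Higgs bundles to divide the set $\caM(\Sigma,\CH^2)$ into explicitly parametrised pieces. McIntosh
\cite{McI} then proved two theorems, which we reprove here. Let $\caW\subset\caM(\Sigma,\CH^n)$ consist of the holomorphic
and anti-holomorphic immersions, and let $\caV$ be its complement.

\begin{thm}[McIntosh]\label{thm:smooth}
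The spaces $\caV\subset\caM(\Sigma,\CH^n)$ and $\caM(\Sigma,\RH^n)$ are smooth complex manifolds of dimension
$(g-1)\dim(G)$, where $G$ is $PU(n,1)$ for the first and $SO_0(n,1)$ for the second.
\end{thm}

Our main concern is the second theorem, for which $N=\CH^2$. Write $\caM=\caM(\Sigma,\CH^2)$, and let $\caM_\tau$ and
$\caW_\tau$ be the parts of $\caM$ and $\caW$ with Toledo invariant $\tau$. Let $\caV(d_1,d_2)\subset\caV$ consist of the
immersions with $d_1$ anti-complex points and $d_2$ complex points on $\Sigma$, counted with multiplicity. These have
\begin{equation}\label{eq:tau}
\tau=\tfrac23(d_2-d_1),\qquad \chi(T\Sigma^\perp)=2(g-1)-d_1-d_2,
\end{equation}
where $T\Sigma^\perp$ is the normal bundle. Call a pair of integers $d_1,d_2\geq 0$ \emph{admissible} when
\begin{equation}\label{eq:ineq}
2d_1+d_2<6(g-1),\qquad d_1+2d_2<6(g-1).
\end{equation}
Complex conjugation of $\CH^2$ changes the sign of $\tau$, so it is enough to list the components with $\tau\geq0$.

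\begin{thm}[McIntosh]\label{thm:connected}
Two points of $\caM$ lie in the same connected component if and only if they have the same $\tau$ and the same
$\chi(T\Sigma^\perp)$. Explicitly, with $(d_1,d_2)$ running over the admissible pairs for which $\tau=\tfrac23(d_2-d_1)$:
\begin{enumerate}
\item[(i)] for $\tau=0$ the components of $\caM_\tau$ are the sets $\caV(d_1,d_2)$;
\item[(ii)] for $0<\tau<2(g-1)$ they are $\caV(0,d_2)\cup\caW_\tau$ and the sets $\caV(d_1,d_2)$ with $d_1\neq0$;
\item[(iii)] for $\tau=2(g-1)$ we have $\caM_\tau=\caW_\tau$.
\end{enumerate}
\end{thm}

The proof in \cite{McI} starts from the parametrisations of \cite{LofM19}. Theorem \ref{thm:smooth} and a \v{C}ech
computation of the derivative of the parametrisation show that each $\caV(d_1,d_2)$ is open in $\caV$. A classification of
the limits of the $\Ct$-action as $t\to0$, combined with the Morse theory of the Higgs field energy, separates $\caW_\tau$
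from the pieces with $d_1\neq0$. Finally, results on secant varieties attach $\caW_\tau$ to $\caV(0,d_2)$. We know of no
other proof; the recent article \cite{BisGK}, for example, quotes both theorems from \cite{McI}.

The proof given here begins by defining $d_1$ and $d_2$ on all of $\caM$, in such a way that \eqref{eq:tau} always holds.
The left hand sides of \eqref{eq:tau} are characteristic numbers of an immersion, so they are locally constant. This
separates all the components at once (\S\ref{sec:degrees}). It remains to prove that each level set is connected, and for
that it is enough to cover it by continuous images of connected spaces (\S\ref{sec:components}). Thus no parametrisation
has to be differentiated, or even to be injective. To join $\caV(0,d_2)$ to $\caW_\tau$ we fix the bundle and scale one
component of the Higgs field, so no limit has to be identified.

Several ingredients are borrowed, although we prove them in the form we need. The description by extensions and the
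inequalities \eqref{eq:ineq} are due to Loftin and McIntosh \cite{LofM19}, and the use of the normal Euler number to label
components appears for $\RH^4$ in \cite{LofM18}. The formulas \eqref{eq:tau} go back to Webster \cite{Web}; we obtain them
from the twistor lift, in the manner of Eells and Salamon \cite{EelSal}. The count of unstable extensions is the elementary
part of the method of Lange and Narasimhan \cite{LanN}, whose results are applied in \cite{McI}. Our proof of Theorem
\ref{thm:smooth}, in \S\ref{sec:smooth}, keeps the strategy which McIntosh adapted from Hitchin \cite{Hit19}, but replaces
his two matrix calculations by one identity. Nothing in \S\ref{sec:smooth} is used for Theorem \ref{thm:connected}.

\section{Definitions.}\label{sec:defn}

Irreducibility of $\rho$ means that it preserves no proper non-zero subspace of $\C^{n,1}$, or of $\R^{n,1}$ when
$N=\RH^n$. We scale the metric of $N$ so that its sectional curvatures are at most $-1$. We write $\Sigma_c$ for the Riemann
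surface given by $c\in\caT_g$, $K$ for its canonical bundle, $1$ for the trivial line bundle, and $\caC\to\caT_g$ for the
universal curve.

A $PU(n,1)$-Higgs bundle over $\Sigma_c$ is given by a holomorphic bundle $V$ of rank $n$ and holomorphic maps
\[
K^{-1}\stackrel{\Phi_1}{\longrightarrow}V\stackrel{\Phi_2}{\longrightarrow}K.
\]
These are the off-diagonal blocks of a Higgs field $\Phi\in H^0(\End(E)\otimes K)$ on $E=V\oplus1$, and
$\tr(\Phi^2)=2\Phi_2\Phi_1$. The Higgs bundle is \emph{stable} when every proper non-zero $\Phi$-invariant subbundle has
smaller slope than $E$. For $SO_0(n,1)$ the bundle $V$ also carries an $SO(n,\C)$-structure, and $\Phi_2$ is the transpose
of $\Phi_1$.

We use non-abelian Hodge theory in the following standard form, which is also the setting of \cite{McI}.

\smallskip\noindent
\textbf{(A)} (\cite{Cor,BraGPG}; see \cite[\S2]{LofM19} for a summary.) For fixed $c$, conjugacy classes of irreducible
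representations into $PU(n,1)$ correspond bijectively to isomorphism classes of stable Higgs bundles. If $f$ is the unique
equivariant harmonic map, then $V=f^{-1}T\CH^n/\pi_1\Sigma$ as a complex vector bundle, and
\begin{equation}\label{eq:df}
df(Z+\bar Z)=\Phi_1(Z)+\Phi_2(Z)^\dagger,\qquad Z\in K^{-1}.
\end{equation}
Here $\Phi_2(Z)\in V^*$, and $\dagger:V^*\to V$ is the anti-linear isomorphism given by the metric.

\smallskip\noindent
\textbf{(B)} (\cite{Sim}, \cite[\S7]{AleC}.) For either group the correspondence identifies
$\caT_g\times\caR(\pi_1\Sigma,G)$ homeomorphically with a complex analytic space $\caH$, the coarse moduli space of
polystable $G$-Higgs bundles on the fibres of $\caC$. In a holomorphic family of Higgs bundles over marked Riemann
surfaces the stable members form an open set, and this set maps continuously to $\caT_g\times\caR(\pi_1\Sigma,G)$.

\smallskip
By \eqref{eq:df}, $f$ is a conformal immersion exactly when
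\begin{equation}\label{eq:min}
\Phi_2\Phi_1=0\quad\text{and}\quad\Phi_1,\Phi_2\text{ have no common zero.}
\end{equation}
It is holomorphic when $\Phi_2\equiv0$ and anti-holomorphic when $\Phi_1\equiv0$. The zeroes of $\Phi_1$ are its
anti-complex points and those of $\Phi_2$ are its complex points. For $n=2$ the Toledo invariant is
$\tau=-\tfrac23\deg(V)$.

\section{Smoothness of $\caV$ and $\caM(\Sigma,\RH^n)$.}\label{sec:smooth}

Let $\fg=\fh\oplus\fm$ be the Cartan decomposition, into diagonal and off-diagonal blocks, and let
$E_\fh,E_\fm\subset\End(E)$ be the associated bundles with fibres $\fh^\C,\fm^\C$. The trace form is non-degenerate on both.

We recall the local structure of $\caH$ near a point where $\rho$ has trivial centraliser \cite{Gol,BisR,Sim,AleC} (see
also \cite{ColTW} for a gauge theoretic account). There $\caH$ is a complex manifold, the homeomorphism in (B) is a
diffeomorphism, and $\caH\to\caT_g$ is a submersion with fibres of complex dimension $(g-1)\dim(G)$. Tangent vectors to the
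fibre are represented by the pairs
\begin{equation}\label{eq:tangent}
(\alpha,\psi)\in\Omega^{0,1}(E_\fh)\oplus\Omega^0(E_\fm\otimes K),\qquad \bar\partial\psi=\ad\Phi(\alpha),
\end{equation}
where $\alpha$ is the variation of the holomorphic structure and $\psi$ is that of $\Phi$.

This applies at every point of $\caM(\Sigma,N)$. Indeed, if $z\in G$ centralises $\rho$ then $z\circ f=f$ by uniqueness. As
$\caD$ is connected, the lines $f(x)$ all lie in one eigenspace of a matrix representing $z$. Their span is
$\rho$-invariant, hence is the whole space, and so $z=1$.

\begin{lem}\label{lem:onto}
Suppose $\Phi$ has no zeroes and neither $\Phi_j$ vanishes identically. Then every $q\in H^0(K^2)$ equals $\tr(\Phi\psi)$
for some solution $(\alpha,\psi)$ of \eqref{eq:tangent}.
\end{lem}

\begin{proof}
Since $\Phi$ has no zeroes, $\tr(\Phi\,\cdot\,):E_\fm\otimes K\to K^2$ is a surjective bundle map. Its kernel $\Phi^\perp$
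contains the image of $\ad\Phi:E_\fh\to E_\fm\otimes K$.

The two are equal at each point where $\Phi_1$ and $\Phi_2$ are both non-zero. For suppose that $\eta=(\eta_1,\eta_2)$, in
the fibre of $E_\fm$ at such a point, is trace-orthogonal to this image. Then $[\Phi,\eta]$ is orthogonal to $E_\fh$, so it
is zero. Its $\End(V)$ block gives
\[
\Phi_1\eta_2=\eta_1\Phi_2,
\]
and this equality of decomposable tensors forces $\eta$ to be a multiple of $\Phi$.

Thus $\ad\Phi:E_\fh\to\Phi^\perp$ has finitely supported cokernel. As $\Sigma_c$ is a curve, it follows that
$H^1(E_\fh)\to H^1(\Phi^\perp)$ is onto. Now choose a smooth section $\psi_0$ of $E_\fm\otimes K$ with
$\tr(\Phi\psi_0)=q$. Because $\Phi$ and $q$ are holomorphic, $\bar\partial\psi_0$ takes values in $\Phi^\perp$. Therefore
$\bar\partial\psi_0=\ad\Phi(\alpha)+\bar\partial\nu$ for some $\alpha\in\Omega^{0,1}(E_\fh)$ and
$\nu\in\Omega^0(\Phi^\perp)$. Take $\psi=\psi_0-\nu$.
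\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Irreducibility and the hypotheses of the lemma define an open subset of $\caH$. Inside it, the zero set of $\tr(\Phi^2)$ is
$\caV$ for $G=PU(n,1)$. For $G=SO_0(n,1)$ it is all of $\caM(\Sigma,\RH^n)$, since then $\Phi_1$ and $\Phi_2$ have the same
zeroes. Now $\tr(\Phi^2)$ is a holomorphic section of the bundle with fibre $H^0(\Sigma_c,K^2)$, and its derivative along
$(\alpha,\psi)$ is $2\tr(\Phi\psi)$. By the lemma it is transverse to the zero section. The zero set is therefore a complex
submanifold of codimension $3(g-1)=\dim(\caT_g)$, and so has dimension $(g-1)\dim(G)$.
\end{proof}

\section{The degrees $d_1,d_2$ for $n=2$.}\label{sec:degrees}

From now on $N=\CH^2$. Consider a Higgs bundle satisfying \eqref{eq:min}. Define $L$ to be $\im\Phi_1$ where $\Phi_1\neq0$
and $\ker\Phi_2$ where $\Phi_2\neq0$. These two open sets cover $\Sigma$, and the definitions agree on the overlap because
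$V$ has rank two. So $L$ is a holomorphic line subbundle of $V$, and the Higgs bundle amounts to an extension together with
two maps which have no common zero:
\begin{equation}\label{eq:ext}
0\to L\to V\to Q\to0,\qquad \Phi_1:K^{-1}\to L,\qquad \Phi_2:Q\to K.
\end{equation}
Conversely, any such data satisfy \eqref{eq:min}. Set
\[
d_1=\deg(KL),\qquad d_2=\deg(KQ^{-1}),
\]
so that $\deg(V)=d_1-d_2$, and let $\caM(d_1,d_2)\subset\caM$ be the corresponding level set.

When $\Phi_j\not\equiv0$ it has $d_j$ zeroes, so on $\caV$ this agrees with the earlier notation. When $\Phi_2\equiv0$ the
map $\Phi_1:K^{-1}\to L$ is an isomorphism and $d_1=0$. The homeomorphism $[f,c,\rho]\mapsto[\bar f,c,\bar\rho]$ of $\caM$
dualises \eqref{eq:ext}. It exchanges $d_1$ with $d_2$, and holomorphic with anti-holomorphic maps.

\begin{lem}\label{lem:stable}
Consider a Higgs bundle of the form \eqref{eq:ext}.
\begin{enumerate}
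\item[(i)] If neither $\Phi_j$ vanishes identically, it is stable if and only if $(d_1,d_2)$ is admissible.
\item[(ii)] If $\Phi_2\equiv0$, it is stable if and only if $0<d_2<3(g-1)$ and every line subbundle of $V$ has degree less
than $-\tfrac13d_2$.
\end{enumerate}
\end{lem}

\begin{proof}
The subbundles $L$ and $L\oplus1$ are always invariant. Both have degree $d_1-2(g-1)$, while $E$ has slope
$\tfrac13(d_1-d_2)$, so their slope conditions are the two inequalities \eqref{eq:ineq}. In case (i), $\Phi$ is generically
a single nilpotent Jordan block, so there are no other proper non-zero invariant subbundles.

In case (ii) every subbundle of $V$ is invariant. The line subbundles give the stated condition, $V$ itself gives $d_2>0$,
and $L\oplus1$ gives $d_2<3(g-1)$. A proper invariant subbundle $S\not\subset V$ contains $L$, and the line bundle $S/L$
maps non-trivially to $1$. Hence $\deg(S)\leq\deg(L\oplus1)$, and $S$ imposes no further condition.
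\end{proof}

By the lemma and conjugation, $\caM(d_1,d_2)$ is empty unless $(d_1,d_2)$ is admissible. For admissible pairs, with
$\tau=\tfrac23(d_2-d_1)$,
\begin{equation}\label{eq:level}
\caM(d_1,d_2)=
\begin{cases}
\caV(d_1,d_2)\cup\caW_\tau&\text{if exactly one of $d_1,d_2$ is zero,}\\
\caV(d_1,d_2)&\text{otherwise.}
\end{cases}
\end{equation}
The next two lemmas show that these sets are open and closed in $\caM$.

\begin{lem}\label{lem:euler}
The formulas \eqref{eq:tau} hold at every point of $\caM$.
\end{lem}

\begin{proof}
The first follows from $\deg(V)=d_1-d_2$. For the second, regard $Q^{-1}\subset V^*$ as the annihilator of $L$. Then
$\dagger$ maps it anti-linearly onto the orthogonal complement of $L$, so
\[
L\oplus Q^{-1}\to V;\qquad (u,v)\mapsto u+v^\dagger,
\]
is an orientation reversing isomorphism of real bundles. By \eqref{eq:df} it identifies $df$ with the complex linear
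injection $(\Phi_1,\Phi_2):K^{-1}\to L\oplus Q^{-1}$, whose cokernel is $KLQ^{-1}$. Therefore
\[
\chi(T\Sigma^\perp)=-\deg(KLQ^{-1})=2(g-1)-d_1-d_2.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:constant}
The functions $\tau$ and $\chi(T\Sigma^\perp)$ are locally constant on $\caM$.
\end{lem}

\begin{proof}
Both take discrete values, and both are integrals over a fundamental domain of curvature forms built from $f$ and its
derivatives. So it suffices to show that if $[f_i,c_i,\rho_i]\to[f,c,\rho]$ in $\caM$ then, for suitable representatives,
$f_i\to f$ smoothly on compact sets. This is the usual compactness argument for harmonic maps.

Represent $c_i$ and $c$ by hyperbolic metrics on $\Sigma$ which converge smoothly, conjugate so that $\rho_i\to\rho$, and
regard all the maps as defined on the universal cover of $\Sigma$. By the Gauss equation the metric induced by $f_i$ has
curvature at most $-1$. By Gauss--Bonnet its area, which is the energy of $f_i$ over $\Sigma$, is at most $4\pi(g-1)$. The
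energy density $e_i$ satisfies the Bochner inequality $\Delta e_i\geq-2e_i$ \cite{EelSam}, so the mean value inequality
bounds $e_i$ uniformly. Thus the $f_i$ are uniformly Lipschitz.

Fix a point $x$, and suppose a subsequence of $f_i(x)$ tends to $\zeta\in\partial\CH^2$. For each $\delta\in\pi_1\Sigma$ the
points $\rho_i(\delta)f_i(x)=f_i(\delta x)$ stay a bounded distance from $f_i(x)$, so in the limit
$\rho(\delta)\zeta=\zeta$. Then $\rho$ preserves a null line, contrary to irreducibility. Hence $f_i(x)$ is bounded. By
elliptic regularity and Arzel\`a--Ascoli, every subsequence of $f_i$ has a further subsequence converging smoothly on
compact sets. The limit is a $\rho$-equivariant harmonic map, so by uniqueness it is $f$.
\end{proof}

\section{Connectedness of $\caM(d_1,d_2)$.}\label{sec:components}

Fix an admissible pair $(d_1,d_2)$. Adding the inequalities \eqref{eq:ineq} shows that $F=LQ^{-1}$ has degree
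$d_1+d_2-4(g-1)<0$. By Riemann--Roch the space $H^1(F)$ of extension classes for \eqref{eq:ext} therefore has dimension
\[
r=5(g-1)-d_1-d_2.
\]
Suppose the data $(c,L,Q,\Phi_1,\Phi_2)$ of \eqref{eq:ext} vary holomorphically over a connected complex manifold $X$. Since
$r$ is constant, Grauert's theorem on cohomology and base change \cite[Ch.~10]{GraR} makes the spaces $H^1(F)$ into a
holomorphic vector bundle $Y\to X$. Locally over $X$, linear combinations of cocycles representing a frame of $Y$ define a
holomorphic family of Higgs bundles parametrised by $Y$. By (A) and (B), the stable locus $Y^s\subset Y$ maps continuously to
$\caM(d_1,d_2)$.

We apply this twice. Each time $X$ is an open subset of a fibre product $\caC^m$ of $m$ copies of $\caC$ over $\caT_g$, with
$\caC^0=\caT_g$. This product is a connected complex manifold, whose points are ordered $m$-tuples of points on the surfaces
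$\Sigma_c$.

\begin{lem}\label{lem:V}
For every admissible pair, $\caV(d_1,d_2)$ is non-empty and connected.
\end{lem}

\begin{proof}
A point of $\caC^{d_1+d_2}$ gives effective divisors $D_1,D_2$ of degrees $d_1,d_2$. Let $X$ be the set where they are
disjoint. It is the complement of a proper analytic subset, so it is non-empty and connected. Take $L=K^{-1}(D_1)$ and
$Q=K(-D_2)$, and let $\Phi_1,\Phi_2$ be the natural maps. By Lemma \ref{lem:stable}(i) we have $Y^s=Y$, and by \eqref{eq:ext}
the image of this connected space is $\caV(d_1,d_2)$.
\end{proof}

\begin{lem}\label{lem:W}
Let $0<d_2<3(g-1)$ and $\tau=\tfrac23d_2$. Then $\caW_\tau$ is connected and meets the closure of $\caV(0,d_2)$.
\end{lem}

\begin{proof}
A point of $X=\caC^{2g+d_2}$ gives effective divisors $D',D''$ of degrees $g$ and $g+d_2$. Take
\[
L=K^{-1},\qquad Q=K(D'-D''),\qquad \Phi_1=\mathrm{id},\qquad \Phi_2=0.
\]
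A line bundle of degree at least $g$ has a non-zero section, so every $Q$ of degree $2(g-1)-d_2$ arises in this way. Hence
$Y^s$ maps onto $\caW_\tau$.

Suppose $\xi\in H^1(F)$ does not lie in $Y^s$. By Lemma \ref{lem:stable}(ii), $V$ has a line subbundle of degree at least
$-\tfrac13d_2$. This degree exceeds $\deg(L)$, so the subbundle is not $L$. It therefore projects isomorphically onto a
subsheaf $Q(-D)\subset Q$, where $D$ is effective of degree at most
\[
k=\lfloor 2(g-1)-\tfrac23d_2\rfloor.
\]
Add points to $D$ until its degree is exactly $k$. The inclusion $Q(-D)\to Q$ still lifts to $V$, which means that $\xi$
maps to zero in $H^1(F(D))$. So $\xi$ lies in the image of the first map in the exact sequence
\[
H^0(F(D)|_D)\to H^1(F)\to H^1(F(D)).
\]
The spaces $H^0(F(D)|_D)$ form a vector bundle $B$ of rank $k$ over $X\times_{\caT_g}\caC^k$. We have thus found a
holomorphic map $B\to Y$ over $X$ whose image contains $Y\setminus Y^s$. The fibres of $B\to X$ have dimension
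\[
2k\leq4(g-1)-\tfrac43d_2<5(g-1)-d_2=r.
\]

Let $Y'\subset Y^s$ be the complement of the image of $B$. By Sard's theorem $Y'$ is dense in every fibre of $Y\to X$. It is
also path connected. Indeed, a path in $Y$ with its ends in $Y'$ can be made transverse to the map $B\to Y$ without moving
its ends, and it then misses the image because $\dim_\R(B)\leq\dim_\R(Y)-2$. So $Y^s$ has a dense connected subset. Hence
$Y^s$ is connected, and so is $\caW_\tau$.

Finally, choose a point of $X$ with $D''=D'+D_2$ for an effective divisor $D_2$, so that $Q=K(-D_2)$, and choose a point
$(V,\Phi_1,0)$ of $Y'$ above it. Let $\varphi$ be the composite $V\to Q\to K$, and consider the holomorphic family
\[
(V,\Phi_1,t\varphi),\qquad t\in\C.
\]
At $t=0$ this lies in $\caW_\tau$. For $t\neq0$ it is stable by Lemma \ref{lem:stable}(i), and so lies in $\caV(0,d_2)$. By
(B) it depends continuously on $t$ in $\caM$.
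\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:connected}]
The sets $\caM(d_1,d_2)$, for admissible pairs, partition $\caM$. By Lemma \ref{lem:euler} they are the level sets of
$(\tau,\chi(T\Sigma^\perp))$, so by Lemma \ref{lem:constant} they are open and closed. By \eqref{eq:level}, Lemmas
\ref{lem:V} and \ref{lem:W}, and conjugation, each is non-empty and connected. They are therefore the connected components
of $\caM$, and \eqref{eq:level} gives (i) and (ii). An admissible pair has $d_2-d_1<3(g-1)$, so $\caV$ has no point with
$\tau=2(g-1)$. This gives (iii).
\end{proof}

\begin{rem}
Since $\rho$ is required to be irreducible, both sides of (iii) are in fact empty, by Lemma \ref{lem:stable}. The equality
remains true if reducible representations are allowed. When neither $\Phi_j$ vanishes identically the invariant subbundles are
nested, so a polystable Higgs bundle of this kind is stable and has $\tau<2(g-1)$.
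\end{rem}

\end{document}
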